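\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1: }}{\qed\medskip\par}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\GG{{\mathcal G}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Fourier decay of projections in the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note concerns the endpoint of the following form of the projection theorem of Marstrand, Kaufman and Mattila (see \cite[Chapter~9]{mattila}). Throughout, $1\le m<n$, the orthogonal projection onto an $m$-dimensional subspace $V$ of $\R^n$ is written $\pi_V$, and $\sigma$ is the invariant probability measure on these subspaces.
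\begin{thm}
\label{old}
Let $\nu$ be a compactly supported measure on $\R^n$ with $\nu(B(x,r))\le Cr^s$ for all balls, where $s>m$. Then for almost every $V$ the measure $\pi_V\nu$ has a density in $L^2$. In particular its Fourier transform tends to zero at infinity.
\end{thm}
A measure whose Fourier transform tends to zero is called a {\em Rajchman measure}. The sets that carry a non-zero one are the sets of restricted multiplicity in the theory of trigonometric series. Since the transform of $\pi_V\nu$ is the restriction of $\hat\nu$ to $V$, the last assertion is about the decay of $\hat\nu$ along typical subspaces.

The closest earlier work is that of Kaufman \cite{kaufman}. He related the radial behaviour of $\hat\nu$ in the plane to the growth of $\nu$, and used Diophantine approximation to construct examples showing that his estimates are sharp. Examples of that kind rule out any decay theorem for $s<m$. At $s=m$ absolute continuity certainly fails: by the Besicovitch--Federer theorem \cite[Chapter~18]{mattila}, almost all projections of a purely unrectifiable set of finite Hausdorff measure $\HH^m$ are null. To our knowledge it has not been decided whether the decay survives at $s=m$, even in the plane. We prove that it does.
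\begin{thm}
\label{main}
Let $\nu$ be a finite Borel measure on $\R^n$ that vanishes on every set of $\HH^m$-measure zero. Then for almost every $V$,
$$\hat\nu(\xi)\to0\qquad\text{as }|\xi|\to\infty,\ \xi\in V.$$
\end{thm}
No regularity or self-similarity is assumed. The theorem identifies exactly how large a set must be for its projections to be sets of restricted multiplicity.
\begin{thm}
\label{gauge}
Let $h$ be continuous and increasing, with $h(0)=0$ and $h(r)/r^n$ non-increasing.
\begin{enumerate}
\item If $h(r)=O(r^m)$ as $r\to0$, then almost every projection $\pi_VE$ of a compact set $E$ with $\HH^h(E)>0$ carries a Rajchman probability measure.
\item Otherwise there is a compact set $E$ with $\HH^h(E)>0$ for which no projection $\pi_VE$ carries one.
\end{enumerate}
\end{thm}

Here is a special case. Let $\psi:[0,1]\to\R$ be any Borel function. Applying Theorem~\ref{main} to Lebesgue measure lifted to the graph of $\psi$, we find that for almost every $t$
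$$\lim_{r\to\infty}\int_0^1e^{ir(ty-\psi(y))}\,dy=0.$$
Constructions of Besicovitch sets, such as Sawyer's \cite{sawyer}, choose $\psi$ so that the slices $\{ty-\psi(y):0\le y\le1\}$ of a family of lines are null. Whatever the choice, almost all the slices remain sets of restricted multiplicity.

The difficulty is easy to locate. Under the hypothesis of Theorem~\ref{old}, Plancherel's theorem shows that the subspaces containing a frequency of size $2^k$ at which $|\hat\nu|\ge\eps$ have measure $O(2^{-k(s-m)})$. At $s=m$ this bound is useless, and at any single scale it cannot be improved. We must show instead that the scales at which it is nearly attained are rare.

We argue by contradiction, in three steps. If there are many such scales, a martingale argument produces a cube on which many characters are almost constant. By adding up the corresponding frequencies we show that, over a long range of scales, they lie close to a subspace of dimension $n-m$. This forces $\nu$ to behave like an absolutely continuous measure on parallel $m$-planes, and such a measure cannot oscillate at many scales. The second step is related in spirit to Freiman's theorem \cite{taovu} and to Hochman's multiscale inverse theorem \cite{hochman}, but uses neither.

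\section{Definition of the bad scales}
Put $q=n-m$, $e(t)=e^{-2\pi it}$ and $\hat\nu(\xi)=\int e(\xi\cdot x)\,d\nu(x)$. Dyadic cubes are half-open, and $\ell(Q)$ is the side of $Q$. Until the proof of Theorem~\ref{main} we fix $0<\eps<1$ and a probability measure $\nu$ on $[0,1)^n$ with
\begin{equation}\label{growth}
\nu(Q)\le A\,\ell(Q)^m\qquad\text{for every dyadic cube }Q.
\end{equation}
The constants $c$, $C$, and those implied by $\lesssim$, depend only on $n$, $A$ and $\eps$.

We shall use three standard facts.
\begin{enumerate}
\item\label{orth} If $Z$ is a finite $c\rho$-separated set and $B$ is a ball of radius $C/\rho$, then
$$\int_B\Big|\sum_{\gamma\in Z}a_\gamma e(\gamma\cdot x)\Big|^2dx\lesssim\rho^{-n}\sum_{\gamma\in Z}|a_\gamma|^2.$$
(Majorise $1_B$ by a function whose Fourier transform is supported in $B(0,c\rho/2)$.)
\item\label{sob} Sobolev's inequality: for a smooth function $T$ on a cube $I$ of dimension at most $n$,
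$$\sup_I|T|^2\lesssim\sum_{|\alpha|\le n}\frac{\ell(I)^{2|\alpha|}}{|I|}\int_I|\partial^\alpha T|^2.$$
\item\label{grass} We have $\sigma\{V:\dist(\xi,V)\le\rho\}\lesssim(\rho/|\xi|)^q$; see \cite[Chapter~3]{mattila}. Hence, if $W$ is a subspace of dimension $q$, those $V$ that contain a unit vector within $\alpha$ of $W$ have measure $O(\alpha)$. (Cover the unit sphere of $W$ by $O(\alpha^{1-q})$ balls of radius $\alpha$.)
\end{enumerate}

The first two limit the number of large Fourier coefficients.
\begin{lem}
\label{bessel}
Let $Q$ be a dyadic cube of side $\ell$, let $R\ge1/\ell$ be a power of $2$, and let $Z$ be a $c/\ell$-separated subset of a ball of radius $CR$. If $\mu$ is a measure on $Q$ giving mass at most $\theta R^{-m}$ to each dyadic cube of side $1/R$, then
\begin{equation}\label{b1}
\sum_{\xi\in Z}|\hat\mu(\xi)|^2\lesssim\theta\,\ell^nR^q\mu(Q).
\end{equation}
In particular, if $H$ is a Borel set and $\big|\int_{Q\cap H}e(\xi\cdot x)\,d\nu\big|\ge c\,\nu(Q)>0$ for all $\xi\in Z$, then
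\begin{equation}\label{b2}
\#Z\lesssim(\ell R)^q\,\frac{\ell^m}{\nu(Q)}.
\end{equation}
\end{lem}
\begin{pf}
Let $T(x)=\sum_{\xi\in Z}a_\xi e(\xi\cdot x)$. With $P$ running over the dyadic cubes of side $1/R$ in $Q$,
$$\Big|\int T\,d\mu\Big|^2\le\mu(Q)\,\theta R^{-m}\sum_P\sup_P|T|^2.$$
In estimating the last sum we may translate $Z$ into $B(0,CR)$, since this does not change $|T|$. Facts \ref{sob} and \ref{orth} then bound it by $CR^n\ell^n\sum|a_\xi|^2$, and duality gives (\ref{b1}). For (\ref{b2}), take $\mu=\nu|_{Q\cap H}$ and $\theta=A$.
\end{pf}

For $k\ge0$ define the closed set
$$D_k=\{V:|\hat\nu(\xi)|\ge2\eps\text{ for some }\xi\in V\text{ with }2^k\le|\xi|\le2^{k+1}\}.$$
Let $g$ be an integer, large in terms of $n$, $A$ and $\eps$, and put
$$d=2^{-g},\qquad\kappa=d^{1/10},\qquad\Lambda=d^{-(3m+4)}.$$
Call $k$ {\em bad} if $\sigma(D_k)\ge d$. We shall prove that there are at most $d^{-1/2}$ bad scales.

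{\em Suppose from now on that there are more.} Since $\log\Lambda=O(g)$, we can select a finite set $\KK$ of $J\ge d^{-2/5}$ bad scales such that
\begin{equation}\label{gaps}
2^k\ge\Lambda^5\quad\text{and}\quad2^{|k-k'|}\ge\Lambda^5\qquad\text{for distinct }k,k'\in\KK.
\end{equation}

We attach a random frequency to each $k\in\KK$. As $\hat\nu$ is Lipschitz, there is a fixed lattice $c\Z^n$ that contains, for every $V\in D_k$, a point $\xi$ with
$$\dist(\xi,V)\le1,\qquad2^{k-1}\le|\xi|\le2^{k+2},\qquad|\hat\nu(\xi)|\ge\eps.$$
Choose $V$ according to $\sigma$ conditioned on $D_k$, take the first such $\xi$ in some enumeration of the lattice, and let $\PP_k$ be its law. Fact \ref{grass} gives
\begin{gather}
\PP_k(\{\xi\})\lesssim d^{-1}2^{-kq}\qquad\text{for every }\xi,\label{atom}\\
\PP_k\{\xi:\dist(\xi,W)\le d^22^k\}\lesssim d\qquad\text{for every subspace $W$ of dimension }q.\label{spread}
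\end{gather}

Call a dyadic cube {\em heavy} if $\nu(Q)\ge d^{3m+2}\ell(Q)^m$. Put $r_k=d^32^k$, let $H_k$ be the union of the heavy cubes of side $1/r_k$, and for $\xi$ in the support of $\PP_k$ define
$$f_{k,\xi}(x)=1_{H_k}(x)\,e(\xi\cdot x).$$
Outside $H_k$, every dyadic cube of side $2^{-k}$ has mass at most $d^22^{-km}$. So (\ref{b1}), applied to the unit cube, and (\ref{atom}) give
$$\int\Big|\int_{H_k^c}e(\xi\cdot x)\,d\nu(x)\Big|^2d\PP_k(\xi)\lesssim d.$$
Therefore $|\int f_{k,\xi}\,d\nu|\ge\eps/2$ with $\PP_k$-probability $1-O(d)$.

Let $\EE_u$ be conditional expectation, with respect to $\nu$, on the dyadic cubes of side $2^{-u}$. We discard all cubes of $\nu$-measure zero. Say that a point $x$ {\em carries} $(k,\xi)$ if
$$|\EE_uf_{k,\xi}(x)|\ge\eps/4\qquad\text{for every }u\ge0.$$
The points that do not carry $(k,\xi)$ form a disjoint union of cubes, on each of which the mean of $f_{k,\xi}$ has modulus less than $\eps/4$. So if $|\int f_{k,\xi}\,d\nu|\ge\eps/2$, the points that do carry it have measure at least $\eps/4$. By Fubini's theorem the set
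$$B_k=\big\{x:\PP_k\{\xi:x\text{ carries }(k,\xi)\}\ge\eps/10\big\}$$
has $\nu(B_k)\ge\eps/10$. Note also that $B_k\subseteq H_k$.

\section{Many characters are almost constant}
Given a dyadic cube $Q$, put $\nu_Q=\nu|_Q/\nu(Q)$ and
$$p(\gamma)=\Big(\iint\big|1-e\big(\gamma\cdot(x-y)\big)\big|^2\,d\nu_Q(x)\,d\nu_Q(y)\Big)^{1/2}=\big(2-2|\hat\nu_Q(\gamma)|^2\big)^{1/2}.$$
The function $p$ is continuous, even and subadditive. It is at most twice the distance in $L^2(\nu_Q)$ from $e(\gamma\cdot x)$ to the constants. Set
$$\Gamma(t,r)=\{\gamma\in\R^n:p(\gamma)\le t,\ |\gamma|\le r\},$$
and let $N(t,r)$ be the largest size of a $1/\ell(Q)$-separated subset of $\Gamma(t,r)$.

\begin{lem}
\label{select}
There are $k_0<k_1<\dots<k_{g^3}$ in $\KK$ and a point $x_0\in\bigcap_iB_{k_i}$ with the following property. Write $\rho_i=r_{k_i}$, and let $Q$ be the dyadic cube of side $1/\rho_0$ containing $x_0$. Then
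\begin{align}
N(1,r)&\le\Lambda\,(r/\rho_0)^q&&\text{for all }r\ge\rho_0,\label{upper}\\
N(\kappa,\rho_i)&\ge\Lambda^{-1}(\rho_i/\rho_0)^q&&\text{for }1\le i\le g^3.\label{lower}
\end{align}
\end{lem}
\begin{pf}
Split $\KK$ into blocks of $g^4$ consecutive elements, the last possibly shorter. For a block $\beta$ put $u(\beta)=\min\beta-3g$ and $v(\beta)=\max\beta$. By (\ref{gaps}) the intervals $[u(\beta),v(\beta)]$ are disjoint. For $j\in\KK$ define
$$U_{j,\beta}(x)=\int\big|\EE_{v(\beta)}f_{j,\xi}(x)-\EE_{u(\beta)}f_{j,\xi}(x)\big|^2\,d\PP_j(\xi).$$
Orthogonality of martingale differences gives $\sum_\beta\int U_{j,\beta}\,d\nu\le1$. Call $\beta$ {\em rough} for $(x,j)$ if $\sup_u\EE_uU_{j,\beta}(x)>\kappa^3$. By Doob's weak type inequality, for each $j$ the number of rough blocks has $\nu$-mean at most $\kappa^{-3}$.

For each $x$ consider the pairs $k<j$ in $\KK$ with $x\in B_k\cap B_j$. By Cauchy--Schwarz their mean number is at least $cJ^2$. We remove three kinds of pair.
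\begin{itemize}
\item Those with $k$ and $j$ in the same block. There are at most $Jg^4$ of these.
\item Those for which the block of $k$ has at most $g^3$ elements $k'$ with $x\in B_{k'}$. There are at most $J(Jg^{-4}+1)g^3$ of these.
\item Those for which the block of $k$ is rough for $(x,j)$. Their mean number is at most $Jg^4d^{-3/10}$.
\end{itemize}
Since $J\ge d^{-2/5}$, each bound is $o(J^2)$ as $g\to\infty$. So there are a point $x_0$, a block $\beta$ and an index $j$ in a later block such that $x_0\in B_j$, the block $\beta$ is not rough for $(x_0,j)$, and $x_0\in B_{k_i}$ for some $k_0<\dots<k_{g^3}$ in $\beta$.

Let $Q_i$ be the dyadic cube of side $1/\rho_i$ containing $x_0$, so that $Q=Q_0$. All these cubes are heavy. If $p(\gamma)\le1$ then $|\hat\nu_Q(\gamma)|^2\ge1/2$, and so (\ref{upper}) follows from (\ref{b2}).

For (\ref{lower}), write $u=u(\beta)$ and $v=v(\beta)$. The function $\EE_uf_{j,\xi}$ takes a constant value $c_\xi$ on $Q$. Let $\Xi$ be the set of $\xi$ such that $x_0$ carries $(j,\xi)$ and
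$$\|\EE_vf_{j,\xi}-c_\xi\|_{L^2(\nu_Q)}\le\kappa^{5/4}.$$
As $\int U_{j,\beta}\,d\nu_Q\le\kappa^3$, we have $\PP_j(\Xi)\ge\eps/10-\kappa^{1/2}\ge\eps/20$.

Suppose that $\xi,\xi'\in\Xi$ and that $\gamma=\xi'-\xi$ satisfies $|\gamma|\le d^32^v$. Then $f_{j,\xi'}=e(\gamma\cdot x)f_{j,\xi}$, and $e(\gamma\cdot x)$ varies by $O(d^3)$ on cubes of side $2^{-v}$. Hence
$$\|c_{\xi'}-c_\xi\,e(\gamma\cdot x)\|_{L^2(\nu_Q)}\le2\kappa^{5/4}+O(d^3).$$
Since $|c_\xi|\ge\eps/4$, it follows that $p(\gamma)\le\kappa$.

It remains to count such differences. By (\ref{atom}), $\#\Xi\gtrsim d\,2^{jq}$. By (\ref{b2}) for the unit cube, a ball of radius $\rho_0$ contains $O(\rho_0^q)$ points of $\Xi$. So $\Xi$ has a $\rho_0$-separated subset $\Xi'$ with $\#\Xi'\gtrsim d\,(2^j/\rho_0)^q$. On the other hand, $x_0$ carries $(j,\xi)$ for each $\xi\in\Xi'$, so we may apply (\ref{b2}) to the heavy cube $Q_i$ with $H=H_j$. This shows that a maximal $\rho_i$-separated subset of $\Xi'$ has $O\big(d^{-(3m+2)}(2^j/\rho_i)^q\big)$ points. Therefore some $\xi\in\Xi'$ has at least $c\,d^{3m+3}(\rho_i/\rho_0)^q$ points $\xi'\in\Xi'$ within distance $\rho_i$. As $\rho_i\le d^32^v$, all the differences $\xi'-\xi$ lie in $\Gamma(\kappa,\rho_i)$.
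\end{pf}

We keep $x_0$, $Q$, $k_i$ and $\rho_i$ fixed from now on. By (\ref{gaps}), $\rho_{i+1}\ge\Lambda^5\rho_i$.

\section{Their frequencies lie near a subspace}
By (\ref{upper}) and (\ref{lower}), the sets $\Gamma(t,r)$ grow roughly like $r^q$. If they extended in $q+1$ independent directions at many scales, we could use subadditivity of $p$ to make them grow faster.
\begin{lem}
\label{flat}
There are indices $1\le a<b\le g^3$ with $b-a=g^2-1$, and a subspace $W$ of dimension $q$, such that every point of $\Gamma(\kappa,\rho_b)$ is within distance $\rho_a$ of $W$.
\end{lem}
\begin{pf}
Suppose not. Fix an integer $M$, depending only on $n$, so large that with $K=28nM$ we have
\begin{equation}\label{M}
M^{q+1}K^{-q-1/2}\ge2^{100(3m+4)}.
\end{equation}
Let $S=\lfloor g/20\rfloor$ and $t_s=2^{S-s}\kappa$ for $1\le s\le S$. Then $K(t_1+\dots+t_S)\le K2^{-g/20}\le1$.

Let $R_s=K^u\rho_{sg^2}$, where $u\ge0$ is the least integer for which
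\begin{equation}\label{slow}
N(t_s,KR_s)\le K^{q+1/2}N(t_s,R_s).
\end{equation}
Each failure of this inequality multiplies $N(t_s,r)/r^q$ by more than $K^{1/2}$. So (\ref{upper}) and (\ref{lower}) show that $u$ exists, and that
\begin{equation}\label{Rs}
R_s\le\Lambda^4\rho_{sg^2},\qquad N(t_s,R_s)\ge\Lambda^{-1}(R_s/\rho_0)^q.
\end{equation}

Starting from $X_0=\{0\}$, we construct $\rho_0$-separated sets
\begin{equation}\label{Xs}
X_s\subseteq\Gamma\big(K(t_1+\dots+t_s),\,KR_s/4\big).
\end{equation}
At stage $s$, take a $\rho_0$-separated subset of $\Gamma(t_s,R_s)$ with $N(t_s,R_s)$ points. If $s=1$, call it $Y_1$. If $s>1$, let $Y_s$ be a maximal $KR_{s-1}$-separated subset of it. Differences of its points have $p\le2t_s=t_{s-1}$, so by (\ref{slow})
\begin{equation}\label{Ys}
\#Y_s\ge\frac{N(t_s,R_s)}{N(t_{s-1},KR_{s-1})}\ge K^{-q-1/2}\frac{N(t_s,R_s)}{N(t_{s-1},R_{s-1})}\qquad(s>1).
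\end{equation}
In either case $Y_s+X_{s-1}$ is $\rho_0$-separated and has $\#Y_s\cdot\#X_{s-1}$ points.

Next choose $\eta_1,\dots,\eta_{q+1}\in\Gamma(t_s,R_s)$ in turn, each $\eta_i$ having the greatest possible distance $w_i$ from the span of its predecessors. Since $\Gamma(t_s,R_s)\supseteq\Gamma(\kappa,\rho_{sg^2})$, our supposition gives
$$R_s\ge w_1\ge\dots\ge w_{q+1}>\rho_{(s-1)g^2+1}.$$
By (\ref{Rs}) and (\ref{Xs}) it follows that $X_{s-1}\subseteq B(0,w_{q+1})$. Let $e_1,\dots,e_{q+1}$ be the Gram--Schmidt orthonormalisation of the $\eta_i$. The choice of $\eta_i$ ensures that $|z\cdot e_i|\le2w_i$ for all $z\in Y_s+X_{s-1}$. Define
$$X_s=Y_s+X_{s-1}+\Big\{5\sum_{i=1}^{q+1}a_i\eta_i:a_i\in\{0,1,\dots,M-1\}\Big\}.$$
Take two points arising from different vectors $(a_i)$, and let $i$ be the last place at which these vectors differ. The $e_i$-coordinates of the two points then differ by at least $5w_i-4w_i\ge\rho_0$. So $X_s$ is $\rho_0$-separated and
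$$\#X_s=M^{q+1}\cdot\#Y_s\cdot\#X_{s-1}.$$
Its points have length at most $(2+5nM)R_s\le KR_s/4$, and the bound on $p$ has increased by at most $(1+5nM)t_s\le Kt_s$. Thus (\ref{Xs}) holds.

The ratios in (\ref{Ys}) telescope. Using (\ref{M}) and (\ref{Rs}), we obtain
$$\#X_S\ge2^{100(3m+4)S}N(t_S,R_S)\ge\Lambda^3(R_S/\rho_0)^q.$$
But $X_S\subseteq\Gamma(1,KR_S)$, so (\ref{upper}) gives $\#X_S\le\Lambda K^q(R_S/\rho_0)^q$. For large $g$ this is impossible.
\end{pf}

\section{Bad scales are rare}
We now reach the contradiction.
\begin{lem}
\label{rare}
If $g$ is large enough and $d=2^{-g}$, then $\sigma(D_k)\ge d$ for at most $d^{-1/2}$ values of $k$.
\end{lem}
\begin{pf}
Otherwise Lemmas \ref{select} and \ref{flat} apply. Choose a $\rho_0$-separated set $Z\subseteq\Gamma(\kappa,\rho_b)$ with $\#Z\ge\Lambda^{-1}(\rho_b/\rho_0)^q$, and put
$$T(x)=\frac1{\#Z}\sum_{\gamma\in Z}\omega_\gamma\,e(\gamma\cdot x),$$
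where $|\omega_\gamma|=1$ and $\omega_\gamma\hat\nu_Q(\gamma)>0$. Then $|T|\le1$ and $\int T\,d\nu_Q\ge1-\kappa^2$.

For $a\le i<b$ we have $x_0\in B_{k_i}$. So by (\ref{spread}) there is a frequency $\xi_i$ such that $x_0$ carries $(k_i,\xi_i)$ and
\begin{equation}\label{off}
\dist(\xi_i,W)\ge\rho_i/d,\qquad|\xi_i|\le4\rho_i/d^3.
\end{equation}
Multiply $f_{k_i,\xi_i}$ by a unimodular constant so as to make its $\nu_Q$-integral positive, and let $f_i$ be the real part of the result. Put
$$F=\frac1{b-a}\sum_{i=a}^{b-1}f_i.$$
Then $|F|\le1$ and $\int F\,d\nu_Q\ge\eps/4$. We shall obtain incompatible bounds for the Lebesgue integral
$$\mathcal I=\int_{Q\cap\{F\ge\eps/10\}}|T|^2\,dx.$$

For the lower bound, note that the set where $F\ge\eps/8$ and $|T|\ge1/2$ has $\nu_Q$-measure at least $\eps/8-2\kappa^2\ge\eps/10$. Consider the dyadic cubes in $Q$ of side $c/\rho_b$ that meet this set, $c$ being a small power of $2$. Because $Q$ is heavy, each of them has $\nu_Q$-measure at most $\Lambda(\rho_0/\rho_b)^m$. Their number is therefore $\gtrsim\Lambda^{-1}(\rho_b/\rho_0)^m$. Throughout each of them $|T|\ge1/4$, since $|\nabla T|\le2\pi\rho_b$. Also $F\ge\eps/10$ there, since every $1_{H_{k_i}}$ is constant on the cube and $|\xi_i|/\rho_b\le4d^{-3}\Lambda^{-5}$. Hence
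\begin{equation}\label{low}
\mathcal I\gtrsim\Lambda^{-1}\rho_0^{-m}\rho_b^{-q}.
\end{equation}

For the upper bound, tile $W^\perp$ by $m$-dimensional cubes of side $1/\rho_a$, and use the same tiling on each plane $w+W^\perp$, $w\in W$. We claim that every tile $I$ satisfies
\begin{equation}\label{tile}
|I\cap\{F\ge\eps/10\}|\lesssim\Lambda^{-3}|I|.
\end{equation}
Give $I$ normalised Lebesgue measure, and for $a\le i\le b$ let $\GG_i$ be its partition into cubes of side $1/\rho_i$. A cube of $\GG_i$ meets $H_{k_i}$ in a disjoint union of $O(1)$ convex sets. By (\ref{off}), the component of $\xi_i$ along $W^\perp$ has length at least $\rho_i/d$. Integrating over each convex set first in the direction of that component, we find that
$$|\EE(f_i\mid\GG_i)|\lesssim d.$$
The functions $\EE(f_i\mid\GG_{i+1})-\EE(f_i\mid\GG_i)$ are $g^2-1$ martingale differences, each bounded by $2$. By the Azuma--Hoeffding inequality \cite{azuma}, their average exceeds $\eps/20$ with probability at most $\exp(-cg^2)\le\Lambda^{-3}$.

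The cubes of $\GG_{i+1}$ on which $1_{H_{k_i}}$ is not constant make up a proportion $O(\rho_i/\rho_{i+1})=O(\Lambda^{-5})$ of $I$. On all the others, $f_i-\EE(f_i\mid\GG_{i+1})=O(d^{-3}\Lambda^{-5})$. So outside a set of probability $O(\Lambda^{-3}+g^2\Lambda^{-5})$ we have $F\le\eps/20+O(d)<\eps/10$. This proves (\ref{tile}).

Now apply Fact \ref{sob} to $T$ on each tile that meets $Q$, and integrate over $w\in W$. These tiles lie in a ball $B$ of radius $C/\rho_0$, so
$$\mathcal I\lesssim\Lambda^{-3}\sum_{|\alpha|\le n}\rho_a^{-2|\alpha|}\int_B|\partial^\alpha T|^2\,dx,$$
where all derivatives are taken along $W^\perp$. By Lemma~\ref{flat} the frequencies of $T$ have components of length at most $\rho_a$ along $W^\perp$. Thus Fact \ref{orth} gives
$$\mathcal I\lesssim\Lambda^{-3}\,\frac{\rho_0^{-n}}{\#Z}\le\Lambda^{-2}\rho_0^{-m}\rho_b^{-q}.$$
This contradicts (\ref{low}) when $g$ is large.
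\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
First let $\nu$ be a probability measure on $[0,1)^n$ satisfying (\ref{growth}). Grouping the scales according to the size of $\sigma(D_k)$ and using Lemma~\ref{rare}, we get
\begin{equation}\label{sum}
\sum_{k\ge0}\sigma(D_k)\lesssim1+\sum_{g\ge1}2^{-g}2^{g/2}<\infty.
\end{equation}
By the Borel--Cantelli lemma, almost every $V$ belongs to only finitely many $D_k$. For such $V$ we have $|\hat\nu(\xi)|<2\eps$ at all large $\xi\in V$. Now let $\eps$ tend to zero along a sequence.

For general $\nu$, the set where $\limsup_{r\to0}r^{-m}\nu(B(x,r))=\infty$ has $\HH^m$-measure zero \cite[Theorem~6.9]{mattila}, and hence $\nu$-measure zero. So $\nu$ is the limit in total variation, as $A\to\infty$, of its restrictions to the sets
$$\{x:|x|\le A,\ \nu(B(x,r))\le Ar^m\text{ for all }r>0\}.$$
After translation, dilation and normalisation, each non-zero restriction is covered by the first case. Their Fourier transforms converge uniformly to $\hat\nu$, and the theorem follows.
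\end{pf}

\begin{pf}[Proof of Theorem~\ref{gauge}]
In the first case $\HH^m(E)>0$. Frostman's lemma gives a probability measure on $E$ with $\nu(B(x,r))\le Ar^m$, and Theorem~\ref{main} applies to it.

For the second case we use the classical lattice construction; compare \cite{kaufman}. Multiplying $h$ by a constant, we may assume that $h(1)\ge1$. Put $E_0=[0,1]^n$ and $\delta_0=1$. Suppose that $E_{k-1}$ is a union of closed dyadic cubes of side $\delta_{k-1}$. Given a small power $\delta_k$ of $2$, let $N_k$ be the power of $2$ with
$$N_k\le k^{-1}\delta_k^{-m/n}<2N_k.$$
The ratio $h(\delta)/\delta^m$ is unbounded as $\delta\to0$ through powers of $2$. So we can choose $\delta_k$ such that
$$\delta_k<1/N_k\le\delta_{k-1},\qquad N_k^{-n}/|E_{k-1}|\le h(\delta_k).$$
Divide $E_{k-1}$ into cubes of side $1/N_k$, and from each keep a corner cube of side $\delta_k$. This defines $E_k$. Let $E=\bigcap_kE_k$.

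The natural measure on $E$ gives each cube of $E_k$ the mass $N_k^{-n}/|E_{k-1}|\le h(\delta_k)$. A ball of radius $r\in[\delta_k,1/N_k]$ meets $O(1)$ of these cubes, so its mass is $O(h(r))$. A ball of radius $r\in[1/N_k,\delta_{k-1}]$ has mass $\lesssim(r/\delta_{k-1})^nh(\delta_{k-1})\le h(r)$. Hence $\HH^h(E)>0$.

Fix any $V$. By Minkowski's convex body theorem there is a non-zero $u\in\Z^n$ with $\dist(u,V)\le1/(kN_k)$ and $|u|\lesssim(kN_k)^{q/m}$. Put $\xi_k=N_k\pi_Vu$. Then
$$|\xi_k-N_ku|\le1/k,\qquad|N_ku|\,\delta_k\lesssim1/k,\qquad|\xi_k|\ge N_k-1\to\infty.$$
Every point of $E$ is within $\sqrt n\,\delta_k$ of $N_k^{-1}\Z^n$, so $e(\xi_k\cdot x)\to1$ uniformly on $E$. As $\xi_k\in V$, the same holds on $\pi_VE$. Thus $\hat\mu(\xi_k)\to1$ for every probability measure $\mu$ on $\pi_VE$.
\end{pf}

\section{Discussion}
No rate of decay can be added to Theorem~\ref{main}, since it includes the Riemann--Lebesgue lemma for integrable functions on an $m$-plane. What is uniform is the number of exceptional scales. By (\ref{sum}), the expected number of dyadic annuli in which $|\hat\nu|$ reaches $2\eps$ on a random $V$ is bounded in terms of $n$, $A$ and $\eps$ alone. We have not tried to optimise this bound.

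Together with the Besicovitch--Federer theorem, our result describes the typical projection of $\HH^m|_E$ when $E$ is purely unrectifiable and $0<\HH^m(E)<\infty$. It is a singular measure whose Fourier transform nevertheless vanishes at infinity.

The proof of Lemma~\ref{flat} depends on two features of the problem: frequencies can be added, and the multiples of a non-zero frequency move steadily away from the origin. The second fails over the $p$-adic numbers, and the first fails for non-linear projections. In particular we do not know whether a planar measure with $\nu(B(x,r))\le r$ has a Rajchman radial projection from $\HH^1$-almost every point outside its support.

\end{document}
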